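# Confluence of λ-calculus with conditional rewriting by iterated developments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanqui, Kirchner and Riba gave criteria for the confluence of untyped β-reduction combined with conditional rewriting. We prove all of them, under the original hypotheses, from two short structural inductions. The main simplification is to project rewrite steps along iterated complete β-developments. This removes both the postponement diagrams and the analysis of leftmost reduction from the original proofs.

## 1. Previous results and contribution

For unconditional rewriting, Müller [6] showed that adding β to a confluent left-linear system preserves confluence. Dougherty [5] removed left-linearity on suitable sets of strongly β-normalizing terms that respect arities. Bergstra and Klop [2] proved confluence of orthogonal normal conditional systems.

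Blanqui, Kirchner and Riba [3] extended these results to β-reduction with conditional rewriting. Their main result is the list of five criteria in their Figure 1. At its centre are two theorems on preservation of confluence when β may be used to evaluate conditions, parts (1) and (3) of the theorem below. Their proofs are the simplest I know, although I could not search the literature.

**What is new is the proof.** The obstacle in the two preservation theorems is that β-steps may treat different copies of a substituted term differently. In [3] this is overcome by resynchronization and postponement diagrams for one theorem, and by induction along leftmost reduction for the other.

We use instead the complete development $t\mapsto t^\circ$. Being a function, it treats all copies alike, and its iterates overtake every β-reduction. One projection lemma therefore serves both theorems. Likewise, one commutation lemma serves both the left-linear and the orthonormal criteria.

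The underlying tools are classical. Parallel reduction is due to Tait and Martin-Löf, and was extended to rewrite rules in [7, 9], among others. The triangle property of $t^\circ$ is Takahashi's [8]. Iterating $t^\circ$ is the Gross–Knuth strategy [1, §13.2], and our proof of its cofinality is the "Z" argument of Dehornoy and van Oostrom. Projection onto β-normal forms goes back to [4, 5], and the inductions on levels follow [2, 3].

The only result used without proof is the Hindley–Rosen lemma [1, §3.3]: *the union of two commuting confluent relations is confluent.*

## 2. Definitions and statement

Terms are λ-terms with constants, modulo α-conversion. Application is binary, so $f\,t$ is a subterm of $f\,t\,u$. A term is *applicative* if it contains no λ. It is *algebraic* if it is a variable or has the form $f\,p_1\cdots p_n$, with $f$ a constant, $n\ge0$ and all $p_k$ algebraic. Operations and relations on terms extend pointwise to substitutions.

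We write $t\downarrow u$ if $t$ and $u$ have a common reduct. Relations $\to_1,\to_2$ *commute* if $u\leftarrow_1^*t\to_2^*v$ implies $u\to_2^*w\leftarrow_1^*v$ for some $w$. A relation is *confluent on* $S$ if any two reducts of a term of $S$ have a common reduct.

Fix a set $\mathcal R$ of rules, identified up to renaming,
$$\rho:\qquad d_1=c_1\wedge\dots\wedge d_m=c_m\ \supset\ l\mapsto r,$$
where $l$ is algebraic, is not a variable, and contains all free variables of the rule. The symbols $l$, $r$ and $d=c$ always denote the two sides and a condition of the rule under discussion.

An *instance* is a pair $(\rho,\sigma)$, where $\sigma$ is a substitution on the variables of $l$. A *family* is a set $P$ of instances closed under further substitution. The relation $\to_P$ replaces a subterm $l\sigma$ by $r\sigma$, for $(\rho,\sigma)\in P$. We write $\to_{\beta P}$ for $\to_\beta\cup\to_P$. Put $R_0=B_0=\emptyset$ and
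$$
\begin{aligned}
R_{i+1}&=\{(\rho,\sigma): d\sigma\downarrow_{R_i}c\sigma\text{ for every condition of }\rho\},\\
B_{i+1}&=\{(\rho,\sigma): d\sigma\downarrow_{\beta B_i}c\sigma\text{ for every condition of }\rho\}.
\end{aligned}
$$
By induction these are increasing sequences of families, and $R_i\subseteq B_i$. Their unions are $R$ and $B$. In [3], $B$ is written $\mathcal R(\beta)$.

The hypotheses are those of [3].

* $\mathcal R$ is *left-linear* if no $l$ repeats a variable, *semi-closed* if every $c$ is closed and applicative, and *algebraic* if every $r,d,c$ is algebraic.
* An *arity* $a$ assigns a natural number to each constant. A term *respects* $a$ if it has no subterm $f\,t_1\cdots t_n$ with $n>a(f)$. The system respects $a$ if all $l,r,d,c$ do and each $l$ has the form $f\,l_1\cdots l_{a(f)}$.
* $N$ is the set of β-normal terms respecting $a$, and $AN$ is the set of terms $t$ having a β-normal form $\mathrm{nf}(t)\in N$.
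* A set $S$ is *stable* if its terms respect $a$ and it is closed under subterms, β-steps, and rewriting with the unconditional rules $l\mapsto r$ and $l\mapsto d$.
* Take two rules, renamed apart, such that a non-variable subterm of $l$ unifies with $l'$, excluding the root overlap of a rule with itself. The *conditions of this critical pair* are those of both rules, instantiated by the most general unifier.
* $\mathcal R$ is *orthonormal* if it is left-linear, every $c$ is a closed β-normal term containing no head constant of a left-hand side, and every critical pair has two conditions $e=c$ and $e=c'$ with $c\ne c'$.

**Theorem.**

1. *Let $\mathcal R$ be algebraic and respect $a$. If $\to_R$ is confluent on $AN$, then so are $\to_{\beta R}$ and $\to_{\beta B}$.*
2. *Let $\mathcal R$ be left-linear and semi-closed. Suppose that every $r$ is applicative, or that every $c$ is $R$-normal. If $\to_R$ is confluent, then so is $\to_{\beta R}$.*
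3. *Let $\mathcal R$ be left-linear, semi-closed and algebraic, and respect $a$. If $\to_R$ is confluent on a stable set $S$, then so is $\to_{\beta B}$.*
4. *If $\mathcal R$ is orthonormal, then $\to_{\beta B}$ is shallow confluent: $\to_{\beta B_i}$ and $\to_{\beta B_j}$ commute for all $i,j$.*

In [3], part (1) is Theorems 4.15 and 5.12, part (2) is Theorems 4.6 and 4.7, part (3) is Theorem 5.10, and part (4) is Theorem 6.7.

## 3. Standard tools

Let $X$ be $P$ or $\beta P$ for a family $P$. Its instances are those of $P$, and plain β is the case $\beta\emptyset$. Parallel reduction $\Rightarrow_X$ is defined inductively:

* **(atom)** $t\Rightarrow t$ for a variable or constant $t$.
* **(abs)** If $t\Rightarrow u$, then $\lambda x.t\Rightarrow\lambda x.u$.
* **(app)** If $t_1\Rightarrow u_1$ and $t_2\Rightarrow u_2$, then $t_1t_2\Rightarrow u_1u_2$.
* **(rule)** If $(\rho,\sigma)\in X$ and $\sigma\Rightarrow\theta$, then $l\sigma\Rightarrow r\theta$.
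* **(beta)**, only for $X=\beta P$: if $t_1\Rightarrow u_1$ and $t_2\Rightarrow u_2$, then $(\lambda x.t_1)t_2\Rightarrow u_1[u_2/x]$.

Only (abs) applies to an abstraction.

**Lemma 1.** *The relation $\Rightarrow_X$ is reflexive, and ${\to_X}\subseteq{\Rightarrow_X}\subseteq{\to_X^*}$. If $t\Rightarrow_Xu$ and $\tau\Rightarrow_X\tau'$, then $t\tau\Rightarrow_Xu\tau'$.*

*Proof.* Reflexivity and the inclusions are immediate inductions. For the last claim, induct on the derivation, choosing bound variables fresh. In case (rule), $(\rho,\sigma\tau)\in X$ and $\sigma\tau\Rightarrow\theta\tau'$, so $l\sigma\tau\Rightarrow r\theta\tau'$. In case (beta), use $(u_1[u_2/x])\tau'=u_1\tau'[u_2\tau'/x]$. The other cases are immediate. ∎

The *complete development* $t^\circ$ fixes variables and constants and satisfies
$$(\lambda x.t)^\circ=\lambda x.t^\circ,\qquad ((\lambda x.s)t)^\circ=s^\circ[t^\circ/x],\qquad (st)^\circ=s^\circ t^\circ\ \text{ if $s$ is not an abstraction}.$$
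Write $t^n$ for its $n$-th iterate. "For large $n$" means for all sufficiently large $n$.

**Lemma 2 (cofinality).** *We have $t\to_\beta^*t^\circ$. If $t=_\beta u$, then $u\to_\beta^*t^n$ for large $n$. In particular β is confluent, and if $t$ has a β-normal form, then $t^n=\mathrm{nf}(t)$ for large $n$.*

*Proof.* First, $t\Rightarrow_\beta u$ implies $u\Rightarrow_\beta t^\circ$, by induction on $t$. Indeed, if $t=(\lambda x.t_1)t_2$, then $u$ is $(\lambda x.u_1)u_2$ or $u_1[u_2/x]$, with $u_k\Rightarrow_\beta t_k^\circ$ by induction, and (beta) or Lemma 1 applies. The other cases are congruences.

Taking $u=t$ gives $t\Rightarrow_\beta t^\circ$. Applying the implication repeatedly to a step $t\to_\beta u$ gives
$$t\Rightarrow_\beta u\Rightarrow_\beta t^1\Rightarrow_\beta u^1\Rightarrow_\beta t^2\Rightarrow_\beta\cdots.$$
So each term of either sequence $(t^n)$, $(u^n)$ reduces to all sufficiently late terms of the other. This property is an equivalence relation between $t$ and $u$, so it holds whenever $t=_\beta u$. ∎

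An algebraic term $p$ has no variable in function position. Hence at each non-variable position of $p$, the subterm of $p\sigma$ is headed by a constant, with the same number of arguments as in $p$. It is neither an abstraction nor a β-redex. This gives the first two facts below. The third holds because the head of $l$ already has all its arguments.

* **(F1)** If $p$ is algebraic, then $(p\sigma)^\circ=p\,\sigma^\circ$.
* **(F2)** If $p$ is algebraic and respects $a$, and $\sigma$ has values in $N$, then $p\sigma\in N$.
* **(F3)** If $\mathcal R$ and $t$ respect $a$, no subterm $l\sigma$ of $t$ is in function position.

## 4. Projection, and part (1)

In this section $\mathcal R$ is algebraic and respects $a$. It need not be left-linear.

**Lemma 3 (projection).** *Let $P$ be a family such that $(\rho,\sigma)\in P$ implies $(\rho,\sigma^\circ)\in P$. If $t\Rightarrow_Pu$, then $t^\circ\Rightarrow_Pu'$ for some β-reduct $u'$ of $u$. If $t$ respects $a$, we can take $u'=u^\circ$.*

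*Proof.* Induct on $t$. Primes denote terms supplied by the induction hypothesis. Cases (atom) and (abs) are immediate.

*Case (rule):* $t=l\sigma$ and $u=r\theta$. By (F1), $t^\circ=l\sigma^\circ\Rightarrow_Pr\theta'$. For the last claim, $r\theta^\circ=u^\circ$, again by (F1).

*Case (app) with $t=(\lambda x.t_1)t_2$.* Then $u=(\lambda x.u_1)u_2$ with $t_k\Rightarrow_Pu_k$. Lemma 1 gives $t^\circ=t_1^\circ[t_2^\circ/x]\Rightarrow_Pu_1'[u_2'/x]$. For the last claim, $u_1^\circ[u_2^\circ/x]=u^\circ$.

*Case (app) with $t=t_1t_2$ and $t_1$ not an abstraction.* Then $t^\circ=t_1^\circ t_2^\circ\Rightarrow_Pu_1'u_2'$. If $t$ respects $a$, then by (F3) the derivation of $t_1\Rightarrow_Pu_1$ ends with (atom) or (app). So $u_1$ is not an abstraction, and $u_1^\circ u_2^\circ=u^\circ$. ∎

**Proof of part (1).** We show by induction on $i$ that
$$t\in AN\ \text{ and }\ t\to_{\beta B_i}^*u\quad\Longrightarrow\quad u\in AN\ \text{ and }\ \mathrm{nf}(t)\to_{R_i}^*\mathrm{nf}(u).\tag{I}$$
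It suffices to treat single steps. A β-step preserves the normal form, which settles $i=0$. Assume (I) for $i$, and let
$$P=\{(\rho,\sigma):\sigma=_\beta\sigma_0\text{ for some }(\rho,\sigma_0)\in B_{i+1}\}.$$
This is a family satisfying the hypothesis of Lemma 3.

*Every $P$-step from a term of $N$ is an $R_{i+1}$-step into $N$.* To see this, let the step contract $l\sigma$. The values of $\sigma$ lie in $N$, so $r\sigma,d\sigma,c\sigma\in N$ by (F2). By (F3), replacing $l\sigma$ by $r\sigma$ creates neither a β-redex nor an arity violation, so the result lies in $N$. Moreover, $d\sigma$ and $c\sigma$ are the normal forms of $d\sigma_0$ and $c\sigma_0$, which have a common $\beta B_i$-reduct $v$. By (I),
$$d\sigma\to_{R_i}^*\mathrm{nf}(v)\leftarrow_{R_i}^*c\sigma,$$
so $(\rho,\sigma)\in R_{i+1}$.

Now let $t\in AN$ and $t\to_{B_{i+1}}u$, so that $t\Rightarrow_Pu$. Choose $n$ with $t^n=\mathrm{nf}(t)$. Applying Lemma 3 $n$ times gives $\mathrm{nf}(t)\Rightarrow_Pu'$ for a β-reduct $u'$ of $u$. By the preceding paragraph, $\mathrm{nf}(t)\to_{R_{i+1}}^*u'\in N$. Thus $u'=\mathrm{nf}(u)$, proving (I).

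Finally, let $u,v$ be $\beta B$-reducts of $t\in AN$. By (I), $\mathrm{nf}(u)$ and $\mathrm{nf}(v)$ are $R$-reducts of $\mathrm{nf}(t)$, so they are $R$-joinable. Hence $u\downarrow_{\beta R}v$. Since $R\subseteq B$, both confluence claims follow. ∎

## 5. Commutation, and part (2)

From now on $\mathcal R$ is left-linear. For $X,Y$ as in §3, say that $X$ *tolerates* $Y$ if every $(\rho,\sigma)\in X$ satisfies:

* **(a)** If $(\rho',\sigma')\in Y$ and $l'\sigma'$ occurs in $l\sigma$ at a non-variable position of $l$, then that position is the root and $\rho'=\rho$ (hence $\sigma'=\sigma$).
* **(b)** If $\sigma\to_Y^*\sigma'$, then $(\rho,\sigma')\in X$.

**Lemma 4 (commutation).** *If $X$ and $Y$ tolerate each other, then $\to_X$ and $\to_Y$ commute.*

*Proof.* By Lemma 1 and tiling, it suffices to complete each peak $u\Leftarrow_Xt\Rightarrow_Yv$ to $u\Rightarrow_Yw\Leftarrow_Xv$. Induct on $t$.

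*One derivation ends with (rule).* By symmetry, let it be the first: $t=l\sigma$, $u=r\theta$ and $\sigma\Rightarrow_X\theta$. If the second also ends with (rule), then by (a), $v=r\sigma'$ with $\sigma\Rightarrow_Y\sigma'$. Otherwise, by (a) and because $l$ is algebraic, it uses only (app) and (atom) at the non-variable positions of $l$. Linearity then gives $v=l\sigma'$ with $\sigma\Rightarrow_Y\sigma'$.

The values of $\sigma$ are proper subterms of $t$, so induction gives $\theta\Rightarrow_Y\tau\Leftarrow_X\sigma'$. Take $w=r\tau$. Lemma 1 gives $r\theta\Rightarrow_Yw$ and $r\sigma'\Rightarrow_Xw$, while (b) and (rule) give $l\sigma'\Rightarrow_Xw$.

*One derivation, say the first, ends with (beta).* Then $t=(\lambda x.t_1)t_2$, $u=u_1[u_2/x]$, and $v$ is $(\lambda x.v_1)v_2$ or $v_1[v_2/x]$, where $u_k\Leftarrow_Xt_k\Rightarrow_Yv_k$. Induction completes these two peaks with terms $w_k$. By Lemma 1 and (beta), $w=w_1[w_2/x]$ works.

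*Otherwise* both derivations end with the same clause among (atom), (abs) and (app). Apply induction to the immediate subterms. ∎

**Corollary 5.** *Suppose that every $c$ is closed and that all its $R$-reducts, including $c$ itself, are β-normal. Then $R_i$ tolerates β and $\to_{R_i}$ commutes with $\to_\beta$, for all $i$. If moreover $\to_R$ is confluent on a set closed under $\to_{\beta R}$, then so is $\to_{\beta R}$.*

*Proof.* Since β has no rule instances, the only hypothesis of Lemma 4 to check is (b) for $X=R_i$ and $Y=\beta$. It is vacuous for $i=0$. Let $(\rho,\sigma)\in R_{i+1}$ and $\sigma\to_\beta^*\sigma'$. For each condition there is a term $v$, necessarily β-normal, with
$$d\sigma'\leftarrow_\beta^*d\sigma\to_{R_i}^*v\leftarrow_{R_i}^*c.$$
Commutation at level $i$ gives $d\sigma'\to_{R_i}^*v$, so $(\rho,\sigma')\in R_{i+1}$.

Every finite $R$-reduction lies in one level, so $\to_R$ commutes with $\to_\beta$. The last claim follows by Hindley–Rosen. ∎

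**Proof of part (2).** Under either hypothesis, every $R$-reduct of $c$ is applicative, hence β-normal. Apply Corollary 5. ∎

## 6. Proof of part (3)

Corollary 5 applies. In particular each $R_i$ satisfies the hypothesis of Lemma 3. Also, $S$ is closed under $\to_{\beta B}$. We make two observations.

**(i)** *A $\beta B_i$-step from an applicative term is an $R_i$-step to an applicative term.*

There is no β-redex, so the step contracts some $l\sigma$, and $r\sigma,d\sigma,c\sigma$ are applicative. Induction on $i$ applies to the reductions that join the conditions.

**(ii)** *Suppose that a chain of β-conversions and forward $R_i$-steps between terms of $S$ leads from $s$ to a β-normal term $v$. Then $s^n\to_{R_i}^*v$ for large $n$.*

Induct on the length of the chain. If it is empty, use $v^n=v$. Otherwise let $t$ be its second term, so that $t^n\to_{R_i}^*v$ for large $n$.

* If $s\to_{R_i}t$, then Lemma 3 gives $s^n\Rightarrow_{R_i}t^n$ for all $n$, because every $s^n$ lies in $S$ and so respects $a$.
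* If $s=_\beta t$, fix $m$ with $t^m\to_{R_i}^*v$. By Lemma 2, $t^m\to_\beta^*s^n$ for large $n$. Since $v$ is β-normal, commutation gives $s^n\to_{R_i}^*v$.

We now prove by induction on $i$ that
$$t\in S\ \text{ and }\ t\to_{B_i}u\quad\Longrightarrow\quad t\to_\beta^*\cdot\to_{R_i}\cdot\leftarrow_\beta^*u.\tag{II}$$
This is vacuous for $i=0$. Assume it for $i$, and let a step from $t\in S$ use $(\rho,\sigma)\in B_{i+1}$. For each condition we have
$$d\sigma\to_{\beta B_i}^*v\leftarrow_{\beta B_i}^*c.$$
By (i), $c\to_{R_i}^*v$ and $v$ is β-normal. By stability $d\sigma\in S$, so (II) turns the left reduction into a chain as in (ii). Using (F1), we get
$$d\,\sigma^n=(d\sigma)^n\to_{R_i}^*v\leftarrow_{R_i}^*c\qquad\text{for large }n.$$
There are finitely many conditions, so $(\rho,\sigma^n)\in R_{i+1}$ for some $n$. Then
$$l\sigma\to_\beta^*l\sigma^n\to_{R_{i+1}}r\sigma^n\leftarrow_\beta^*r\sigma.$$
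Placing this in the context of the step proves (II).

By (II), any two $\beta B$-reducts of a term of $S$ are $\beta R$-convertible within $S$. By Corollary 5, $\to_{\beta R}$ is confluent on $S$. So they have a common $\beta R$-reduct, which is also a common $\beta B$-reduct. ∎

## 7. Proof of part (4)

Write $\to_i$ for $\to_{\beta B_i}$. Every $c$ is closed and $\beta B$-irreducible. So for $i\ge1$, $(\rho,\sigma)\in B_i$ means that $d\sigma\to_{i-1}^*c$ for every condition.

We prove that $\to_i$ and $\to_j$ commute by lexicographic induction on $(\max(i,j),\min(i,j))$. By Lemma 4 and symmetry, it suffices to show that $\beta B_i$ tolerates $\beta B_j$. Let $(\rho,\sigma)\in B_i$, so that $i\ge1$.

**(a)** Suppose that $(\rho',\sigma')\in B_j$ violates (a). After renaming apart, $\sigma\cup\sigma'$ unifies $l'$ with a non-variable subterm of $l$. It therefore factors through their most general unifier: this is first-order unification, with abstractions treated as atoms. The conditions of the two instances are thus an instance of the conditions of a critical pair. Orthonormality gives a term $e$ with
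$$c\leftarrow_h^*e\to_h^*c',\qquad c\ne c',\qquad h=\max(i,j)-1.$$
But $\to_h$ is confluent by induction, and $c,c'$ are irreducible. This is a contradiction.

**(b)** If $\sigma\to_j^*\sigma'$, then $d\sigma'\leftarrow_j^*d\sigma\to_{i-1}^*c$ for every condition. By induction $\to_{i-1}$ and $\to_j$ commute. Since $c$ is irreducible, $d\sigma'\to_{i-1}^*c$. Hence $(\rho,\sigma')\in B_i$. ∎

## 8. Comparison with the original proofs

| Part | Machinery of [3] no longer needed | Replacement |
|---|---|---|
| (1) | Normalization theorem for leftmost reduction, a special well-founded order (4.10), head commutation (4.13), two projection proofs (4.14, 5.11) | Iterating Lemma 3 |
| (3) | Resynchronization of copies (5.3, 5.4), postponement with three further inductions (5.6, 5.7), projection of whole reductions (second half of 5.9) | Iterating Lemma 3; only single steps need to be factored |
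| (4) | Separate β/rule and rule/rule commutation arguments, with different parallel relations (6.4–6.6) | Lemma 4 |

Part (2) keeps the original argument on levels, but now shares its structural induction with part (4).

## References

1. H. Barendregt, *The Lambda Calculus: Its Syntax and Semantics*, revised edition, North-Holland, 1984.
2. J. A. Bergstra and J. W. Klop, Conditional rewrite rules: confluence and termination, *J. Comput. Syst. Sci.* 32, 1986.
3. F. Blanqui, C. Kirchner and C. Riba, On the confluence of lambda-calculus with conditional rewriting, *Theoret. Comput. Sci.* 411, 2010. Numbering follows the 2011 arXiv version.
4. V. Breazu-Tannen, Combining algebra and higher-order types, *LICS*, 1988.
5. D. Dougherty, Adding algebraic rewriting to the untyped lambda calculus, *Inform. and Comput.* 101, 1992.
6. F. Müller, Confluence of the lambda calculus with left-linear algebraic rewriting, *Inform. Process. Lett.* 41, 1992.
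7. M. Takahashi, λ-calculi with conditional rules, *TLCA*, 1993.
8. M. Takahashi, Parallel reductions in λ-calculus, *Inform. and Comput.* 118, 1995.
9. V. van Oostrom and F. van Raamsdonk, Weak orthogonality implies confluence: the higher-order case, *LFCS*, 1994.
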